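\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\title{A short proof of the twisted logarithmic $\p\bp$-lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Zhang proved a $\p\bp$-type lemma, conjectured by X.~Wan, for logarithmic forms twisted by a line bundle with rational weights in $[0,1]$. He deduced that K\"ahler generalized log Calabi--Yau pairs have unobstructed locally trivial deformations. We give short proofs of both theorems in full generality. A resolved cyclic cover removes the twist and moves the poles of the forms away from their zeros. After that, Serre duality and the classical $\p\bp$-lemma suffice. No conic metrics, logarithmic currents or mixed Hodge structures are used.
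\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
By the Bogomolov--Tian--Todorov theorem \cite{Bog78,Tia87,Tod89}, a compact K\"ahler manifold with trivial canonical bundle has a smooth Kuranishi space. The differential-geometric proof turns each obstruction into an equation $\bp\chi=\p\alpha$ and solves it by the $\p\bp$-lemma. For a manifold with a divisor, the same scheme leads to an equation for logarithmic forms with values in a line bundle. The aim of this paper is to solve that equation by classical means. Theorems \ref{A}, \ref{B} and \ref{C} below are due to Zhang \cite{Zha24}; our contribution is the proof.

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, $D=\sum_{i=1}^sD_i$ is a simple normal crossing divisor on $X$, and $X^\circ=X\setminus D$.

\begin{bigthm}[{\cite[Theorem A]{Zha24}}]\label{A}
Suppose that $-K_X=\sum a_iD_i$ in $\operatorname{Pic}(X)\otimes\mathbb Q$, with all $a_i\in[0,1]\cap\mathbb Q$. Then the Kuranishi space of locally trivial deformations of $(X,D)$ is smooth.
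\end{bigthm}

\begin{remark}
For projective $X$ this is a theorem of Katzarkov--Kontsevich--Pantev \cite[\S4.3.3]{KKP08}, proved with mixed Hodge theory. Special cases were treated by other methods in \cite{Iac15,LRW19,Wan18}.
\end{remark}

The substance of Theorem \ref{A} lies in the next statement, which was conjectured by Wan \cite{Wan18}. The operator $D'=D'_{h^*}$ is the $(1,0)$-part of the natural logarithmic connection on $L^*$, recalled in \S\ref{s:conn}.

\begin{bigthm}[{\cite[Theorem B]{Zha24}}]\label{B}
Let $L$ be a holomorphic line bundle with $L=\sum q_iD_i$ in $\operatorname{Pic}(X)\otimes\mathbb Q$, where all $q_i\in[0,1]\cap\mathbb Q$. If $\alpha\in A^{0,q}(X,\Omega_X^{p-1}(\log D)\otimes L^*)$ and $\bp D'\alpha=0$ on $X^\circ$, then there is $\chi\in A^{0,q-1}(X,\Omega_X^{p}(\log D)\otimes L^*)$ with
\[
\bp\chi=D'\alpha\quad\text{on }X^\circ .
\]
\end{bigthm}

\begin{remark}
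Liu--Rao--Wan \cite{LRW19} proved the cases $L=\cO_X$ and $L=\cO_X(D)$, and Wan \cite{Wan18} the case of a smooth divisor with weight $1/N$. The proof in \cite{Zha24} rests on the Hodge theory of conic forms and conic currents of Cao--P\u aun \cite{CP23}, on a conic extension of King's logarithmic currents \cite{Kin83}, and on an iteration of Green operators over the strata of $D$. Cao \cite{Cao26} has since given streamlined arguments for twisted logarithmic $\p\bp$-lemmas, again within conic Hodge theory. Zhang \cite{Zha26} extended Theorems \ref{A} and \ref{B} to Fujiki manifolds by reduction to the K\"ahler case.
\end{remark}

Theorem \ref{B} also gives the K\"ahler form of a degeneration theorem of Esnault--Viehweg \cite{EV92}.

\begin{bigthm}[{\cite[Theorem C]{Zha24}}]\label{C}
For $L$ as in Theorem \ref{B}, the spectral sequence
\[
E_1^{p,q}=H^q(X,\Omega^p_X(\log D)\otimes L^*)\Longrightarrow \mathbb H^{p+q}(X,\Omega_X^\bullet(\log D)\otimes L^*)
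\]
degenerates at $E_1$.
\end{bigthm}

\subsection{Idea of the proofs}
By Serre duality, Theorem \ref{B} says that $\int_XD'\alpha\wedge\beta=0$ for every $\bp$-closed form $\beta$ with values in the dual bundle. Such an integral can be computed on any generically finite cover. On a cyclic cover the twist disappears: locally, $\alpha$ and $\beta$ become ordinary logarithmic forms multiplied by
\[
y=\prod z_i^{q_i}\qquad\text{and}\qquad y'=\prod z_i^{1-q_i},
\]
respectively. We blow up until, at every point, one of $y,y'$ divides the other. Then $\alpha$ has poles only along a divisor $E$, $\beta$ has poles only along a divisor $F$, each form vanishes along the poles of the other, and
\[
E\cap F=\emptyset .
\]
This disjointness is the main point. Poles along $E$ call for push-forward of currents, while zeros along $F$ call for restriction, which is undefined on general currents. When $E$ and $F$ are disjoint, both operations fit into one complex whose terms all satisfy the classical $\p\bp$-lemma. A short diagram chase then shows that the integral is zero.

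Several ingredients come from earlier work. Applying Hodge theory to iterated residues, viewed as currents, is the method of Noguchi \cite{Nog95} and Liu--Rao--Wan \cite{LRW19}. Exactness is tested by duality in \cite{LRW19,Cao26}, and duality is combined with a modification in \cite{Zha26}. Cyclic covers are the standard tool of \cite{EV92} and were used for the present problem in \cite{Iac15,Wan18}. Complexes of Gysin and restriction maps go back to Deligne \cite{Del71}; see \cite[Appendix A]{Dup14} for pairs of divisors. Blowing up to separate poles from a boundary is familiar in the theory of periods, see \cite{GM04}. What appears to be new is the use of a single separating cover to reduce all weights at once to the disjoint case, and the resulting proof.

\subsection{Overview}
Section \ref{s:prelim} fixes notation and states the classical results that we use. Section \ref{s:disjoint} treats disjoint divisors, and Section \ref{s:general} proves Theorem \ref{B}. Theorems \ref{C} and \ref{A} are deduced in Section \ref{s:appl}.

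\medskip
\noindent\textbf{Notations and conventions.}
The components of a simple normal crossing divisor are smooth, and the divisor may be empty. A \emph{logarithmic form along} such a divisor $Z\subset M$ is an element of $\bigoplus A^{0,q}(M,\Omega^p_M(\log Z))$. Locally it is a sum of terms $\frac{dz_{i_1}}{z_{i_1}}\wedge\dots\wedge\frac{dz_{i_k}}{z_{i_k}}\wedge\theta$, where $\theta$ is smooth and the $z_i$ are equations of components of $Z$. Its derivatives are taken pointwise off $Z$ and are again logarithmic. A logarithmic form $\eta$ is integrable, and $[\eta]$ denotes the current $\phi\mapsto\int\eta\wedge\phi$. The restriction of a smooth form to a submanifold always means its pull-back.

\section{Logarithmic connection and residues}\label{s:prelim}

\subsection{The connection}\label{s:conn}
The hypothesis of Theorem \ref{B} means that, for some $N\geq1$ with all $Nq_i\in\mathbb Z$, there is a section $\sigma\in H^0(X,L^N)$ with divisor $\sum Nq_iD_i$. Near any point, after renumbering the components, choose coordinates with $D_i=\{z_i=0\}$ for $i\leq d$ and $D=\{z_1\cdots z_d=0\}$. Taking an $N$-th root of a unit, we find a frame $e$ of $L$ with
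\[
\sigma=\prod_{i\leq d}z_i^{Nq_i}\,e^N .
\]
We call this an \emph{adapted chart}. The singular metric $h$ on $L$ with $|\sigma|_h=1$ has local weight $\sum q_i\log|z_i|^2$. The Chern connection of $(L^*,h^*)$ on $X^\circ$ is $\nabla=D'+\bp$, where
\begin{equation}\label{conn}
D'(a\otimes e^*)=\Big(\p a+\sum_{i\leq d}q_i\frac{dz_i}{z_i}\wedge a\Big)\otimes e^* .
\end{equation}
It preserves $L^*$-valued logarithmic forms, and $\nabla^2=0$.

\subsection{Residues}\label{s:res}
Let $Z=\sum Z_j$ be a simple normal crossing divisor on a compact complex manifold $M$, and let $\eta$ be a logarithmic form along $Z$. Near a point of $Z_j=\{z=0\}$, write $\eta=\frac{dz}{z}\wedge\eta'+\eta''$, where $\eta'$ and $\eta''$ are logarithmic along $Z-Z_j$. The residue $\Res_j\eta=\eta'|_{Z_j}$ is a well-defined logarithmic form on $Z_j$. Residues anticommute with $\p$, with $\bp$ and with each other. Writing $\iota$ for inclusions, we have the residue formulas
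\begin{equation}\label{resformula}
\p[\eta]=[\p\eta],\qquad \bp[\eta]=[\bp\eta]+2\pi\sqrt{-1}\sum_j\iota_*[\Res_j\eta].
\end{equation}
Indeed, for $dz/z$ in one variable they are Cauchy's formula. They follow for products of forms $dz_i/z_i$ by taking tensor products of currents, and in general by the Leibniz rule.

For a sequence $I=(i_1,\dots,i_k)$ of distinct indices, put $Z_I=Z_{i_1}\cap\dots\cap Z_{i_k}$ and $\Res_I=\Res_{i_k}\circ\dots\circ\Res_{i_1}$, with $Z_\emptyset=M$. Let $\mathscr D_k(Z)$ be the space of families $(u_I)_{|I|=k}$, alternating in $I$, where $u_I$ is a current on $Z_I$. Let $\mathscr A^k(Z)$ be the subspace of families of smooth forms. The two spaces are paired by
\[
\langle u,v\rangle=\sum_{i_1<\dots<i_k}\int_{Z_I}u_I\wedge v_I .
\]
The Gysin map $\delta:\mathscr D_{k+1}(Z)\to\mathscr D_k(Z)$ is given by $(\delta u)_I=\sum_{j\notin I}\iota_*u_{(I,j)}$. Its transpose $\delta:\mathscr A^k(Z)\to\mathscr A^{k+1}(Z)$ is an alternating sum of restrictions. Both maps commute with $\p$ and $\bp$, and $\delta^2=0$ because the families are alternating.

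Finally, set
\[
r_k(\eta)=\big((2\pi\sqrt{-1})^k\,[\Res_I\eta]\big)_{|I|=k}\in\mathscr D_k(Z).
\]
Applying \eqref{resformula} to $\Res_I\eta$ on $Z_I$ gives
\begin{equation}\label{rk}
\p\, r_k(\eta)=(-1)^kr_k(\p\eta),\qquad
\bp\, r_k(\eta)=(-1)^kr_k(\bp\eta)+\delta\, r_{k+1}(\eta).
\end{equation}

\subsection{Classical tools}\label{s:tools}
The proof of Theorem \ref{B} uses the following three facts.

\smallskip
\noindent\emph{Serre duality} \cite{Ser55}. Let $V$ be a holomorphic vector bundle on $X$. A $\bp$-closed form $\gamma\in A^{0,q}(X,V)$ is $\bp$-exact if $\int_X\gamma\wedge\beta=0$ for every $\bp$-closed $\beta\in A^{0,n-q}(X,V^*\otimes K_X)$.

\smallskip
\noindent\emph{Resolution of singularities} \cite{Hir64,BM97}. An irreducible analytic subset of a compact complex manifold acquires a smooth strict transform after finitely many blow-ups with smooth centres. Finitely many such blow-ups also turn a nonzero coherent ideal on a connected compact complex manifold into the ideal of a divisor with simple normal crossing support. These blow-ups, like projectivizations of vector bundles, preserve the class of compact K\"ahler manifolds \cite[\S3.3]{Voi02}.

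\smallskip
\noindent\emph{The $\p\bp$-lemma for currents}, in the following form.

\begin{lemma}\label{ddbar}
Let $v$ be a current on a compact K\"ahler manifold with $\bp\p v=0$. Then $\p v=\bp\p w$ for a current $w$ that depends linearly on $v$ and is smooth wherever $v$ is smooth.
\end{lemma}

\begin{proof}
The harmonic projection $H$ and the Green operator $G$ of the $\bp$-Laplacian $\Delta$ act on currents, with $\mathrm{id}=H+\Delta G$ \cite{dRK50}. By the K\"ahler identities, $H\p=0$, $G$ commutes with $\p$ and $\bp$, and $\bp^*$ anticommutes with $\p$. Hence $\p v=\bp\bp^*G\p v=\bp\p w$ with $w=-\bp^*Gv$. Since $\Delta Gv=v-Hv$, elliptic regularity shows that $Gv$ is smooth wherever $v$ is.
\end{proof}

\section{Model case: disjoint divisors}\label{s:disjoint}

\begin{theorem}\label{model}
Let $E$ and $F$ be disjoint simple normal crossing divisors on a compact K\"ahler manifold $Y$. Let $\alpha$ and $\beta$ be forms of pure type such that
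\begin{enumerate}
\item $\alpha$ is logarithmic along $E$, restricts to zero on each component of $F$, and satisfies $\bp\p\alpha=0$;
\item $\beta$ is logarithmic along $F$, restricts to zero on each component of $E$, and satisfies $\bp\beta=0$.
\end{enumerate}
Then $\int_Y\beta\wedge\p\alpha=0$.
\end{theorem}

\begin{proof}
Let $C^0$ be the space of currents on $Y$ that are smooth near $F$. For $k>0$, put $C^{-k}=\mathscr D_k(E)$ and $C^k=\mathscr A^k(F)$. The Gysin maps of $E$ and the restriction maps of $F$ give a finite sequence
\[
\cdots\xrightarrow{\ \delta\ }C^{-2}\xrightarrow{\ \delta\ }C^{-1}\xrightarrow{\ \delta\ }C^0\xrightarrow{\ \delta\ }C^1\xrightarrow{\ \delta\ }C^2\xrightarrow{\ \delta\ }\cdots .
\]
A current supported on $E$ vanishes near $F$. So $\delta$ maps $C^{-1}$ into $C^0$, and $\delta^2=0$ throughout. By Lemma \ref{ddbar} on $Y$ and on the strata,
\begin{equation}\label{exact}
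\text{every $\bp$-closed element of $\p C^k$ is $\bp$ of an element of $\p C^k$.}
\end{equation}

\smallskip
\noindent\textsc{Step 1.} \emph{Solving up the complex.}
Put $c^{-k}=r_k(\p\alpha)$ for $k\geq0$, and $c^k=0$ for $k>0$. By \eqref{rk} and hypothesis (1),
\[
c^k\in\p C^k\quad\text{and}\quad\bp c^k=\delta c^{k-1}\qquad\text{for all }k\in\mathbb Z .
\]
(For $k=1$, the equation says that $\p\alpha$ restricts to zero on the components of $F$.) We construct elements $s^k\in\p C^k$ with
\begin{equation}\label{stair}
c^k=\bp s^k+\delta s^{k-1}
\end{equation}
by increasing induction on $k$, starting with $s^k=0$ for $k<-\dim Y$. Suppose \eqref{stair} holds for $k-1$. Then $c^k-\delta s^{k-1}$ lies in $\p C^k$, and
\[
\bp(c^k-\delta s^{k-1})=\delta(c^{k-1}-\bp s^{k-1})=\delta^2s^{k-2}=0 .
\]
So \eqref{exact} provides $s^k$.

\smallskip
\noindent\textsc{Step 2.} \emph{Pairing with $\beta$.}
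For $k\geq0$ and $u\in C^k$, put $\lambda_k(u)=\langle r_k(\beta),u\rangle$, with residues taken along $F$. This makes sense for $k=0$ too: $u$ is the sum of a smooth form and a current supported in $Y\setminus F$, where $\beta$ is smooth, and the value does not depend on the splitting. By \eqref{rk} we have $\bp r_k(\beta)=\delta r_{k+1}(\beta)$. Transposing gives
\begin{equation}\label{adj}
\lambda_k(\bp u)=\pm\lambda_{k+1}(\delta u)\qquad(u\in C^k,\ k\geq0)
\end{equation}
for smooth $u$. If $k=0$ and $u$ is a current supported in $Y\setminus F$, both sides vanish because $\bp\beta=0$. Thus \eqref{adj} holds in all cases.

Since $\beta$ restricts to zero on the components of $E$, we have $\lambda_0(\delta s^{-1})=0$. Therefore
\[
\int_Y\beta\wedge\p\alpha=\lambda_0(c^0)=\lambda_0(\bp s^0).
\]
For $k\geq0$, equation \eqref{stair} gives $\delta s^k=-\bp s^{k+1}$. By \eqref{adj},
\[
\lambda_0(\bp s^0)=\pm\lambda_1(\bp s^1)=\pm\lambda_2(\bp s^2)=\cdots .
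\]
These terms are zero, because $C^k=0$ for $k>\dim Y$.
\end{proof}

\section{General case: arbitrary weights}\label{s:general}

\subsection{A separating cover}
We keep the notation of \S\ref{s:conn}.

\begin{lemma}\label{cover}
There are a connected compact K\"ahler manifold $Y$, a surjective generically finite holomorphic map $\pi:Y\to X$, and a section $\tau\in H^0(Y,\pi^*L)$ with $\tau^N=\pi^*\sigma$, such that:
\begin{enumerate}
\item $B=\pi^{-1}(D)$, with its reduced structure, is a simple normal crossing divisor;
\item over each adapted chart, the functions $y$ and $y'$ defined by
\[
\tau=y\,\pi^*e,\qquad yy'=\pi^*(z_1\cdots z_d)
\]
are holomorphic, and at every point one of their germs divides the other.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $v^N=\sigma$ defines a hypersurface in the total space of $L$ that is finite over $X$. Let $W$ be one of its irreducible components. It maps onto $X$ and is an analytic subset of the compact K\"ahler manifold $\mathbb P(L\oplus\cO_X)$. Embedded resolution therefore gives a compact K\"ahler manifold $W'$ with a bimeromorphic map $W'\to W$. Since $0\leq q_i\leq1$, the sheaf
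\[
\mathcal I=\cO_X\Big(-\sum Nq_iD_i\Big)+\cO_X\Big(-\sum N(1-q_i)D_i\Big)
\]
is an ideal of $\cO_X$, and it is trivial on $X^\circ$. Blow up $W'$ until the pull-back of $\mathcal I\cdot\cO_X(-D)$ is the ideal of a divisor with simple normal crossing support. Call the result $Y$, and let $\tau$ be the pull-back of the tautological section $v$. Then (1) holds, and $\mathcal I\cdot\cO_Y$ is invertible.

Over an adapted chart,
\begin{equation}\label{yy}
y^N=\pi^*\prod z_i^{Nq_i},\qquad y'^N=\pi^*\prod z_i^{N(1-q_i)} ,
\end{equation}
and these two functions generate $\mathcal I\cdot\cO_Y$. By Nakayama's lemma, at each point one of them already generates this principal ideal, and so divides the other. A meromorphic function whose $N$-th power is holomorphic is itself holomorphic. Applying this to $y'$, and to $y'/y$ or $y/y'$, proves (2).
\end{proof}

Up to units, $y$ and $y'$ do not depend on the chart. Define
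\begin{align*}
E&=\text{the union of the components of $B$ on which $y\not\equiv0$},\\
F&=\text{the union of the components of $B$ on which $y'\not\equiv0$}.
\end{align*}
The product $yy'$ vanishes on all of $B$. If $y$ divides $y'$ at a point, then $y'$ vanishes on every component of $B$ through that point, so the point is not in $F$. If $y'$ divides $y$, the point is likewise not in $E$. Hence $E\cap F=\emptyset$.

\subsection{Proof of Theorem \ref{B}}
Let $V=\Omega_X^p(\log D)\otimes L^*$. The form $D'\alpha\in A^{0,q}(X,V)$ is $\bp$-closed on $X^\circ$, hence on $X$. Since $\Omega^n_X(\log D)=K_X(D)$, the wedge product identifies
\[
V^*\otimes K_X=\Omega_X^{n-p}(\log D)\otimes L(-D).
\]
Let $\beta\in A^{0,n-q}(X,V^*\otimes K_X)$ be $\bp$-closed. By Serre duality, it is enough to prove that $\int_X\beta\wedge D'\alpha=0$.

On $X^\circ$ we view $\beta$ as an $L$-valued form. Define scalar forms on $Y\setminus B$ by
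\[
\tilde\alpha=\tau\cdot\pi^*\alpha,\qquad\tilde\beta=\tau^{-1}\cdot\pi^*\beta .
\]
In an adapted chart, $\alpha=a\otimes e^*$ and $\beta=z_1\cdots z_d\,b\otimes e$, where $a$ and $b$ are logarithmic along $D$. Thus
\[
\tilde\alpha=y\,\pi^*a,\qquad\tilde\beta=y'\,\pi^*b .
\]
Each $\pi^*z_i$ with $i\leq d$ is locally a unit times a monomial in equations of components of $B$. So $\pi^*a$ and $\pi^*b$ are logarithmic along $B$.

The function $y$ is divisible by the product of the local equations $w$ of the components of $B$ not contained in $E$. Since $w\cdot\frac{dw}{w}=dw$, the form $\tilde\alpha$ is logarithmic along $E$ alone, and each of its terms contains $w$ or $dw$ for every such $w$. In particular, $\tilde\alpha$ restricts to zero on each component of $F$. In the same way, $\tilde\beta$ is logarithmic along $F$ and restricts to zero on each component of $E$.

By \eqref{yy}, $dy/y=\sum q_i\,\pi^*(dz_i/z_i)$. Comparing with \eqref{conn}, we get
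\[
\p\tilde\alpha=\tau\cdot\pi^*(D'\alpha).
\]
As $\tau$ is holomorphic, $\bp\p\tilde\alpha=0$ and $\bp\tilde\beta=0$. Theorem \ref{model} now applies and gives
\[
\deg\pi\cdot\int_X\beta\wedge D'\alpha=\int_Y\tilde\beta\wedge\p\tilde\alpha=0 .
\]
This proves Theorem \ref{B}.\qed

\begin{remark}
The K\"ahler metric of $X$ was used only to make $Y$ K\"ahler. If $X$ is a Fujiki manifold, one constructs $W$ over a K\"ahler modification of $X$ and changes nothing else. This recovers the extension in \cite{Zha26}.
\end{remark}

\begin{remark}
The divisor $F$ is empty unless some $q_i=1$. This endpoint needs care in the conic approach. For $L=\cO_X(D)$, the section $z_1^{-1}e^*$ is $\bp$-closed and smooth in the conic sense, but it is not a holomorphic section of $L^*$. So the resolution by conic forms in \cite[\S3.2]{Zha24} does not seem to apply as stated at weight $1$. The proof above covers all weights in $[0,1]\cap\mathbb Q$.
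\end{remark}

\begin{remark}
It is asked in \cite[\S1.1]{Zha24} whether $\chi$ can be chosen $D'$-exact. In general it cannot. Take $X=\mathbb P^1$, $D=\{0,\infty\}$ and $L=\cO_X(D)$, with both weights equal to $1$. Then $D'$ is the operator $\p$ on $L^*=\cO_X(-D)\subset\cO_X$. Let $\alpha=\bp f$, where $f$ is smooth, equal to $0$ near $0$ and equal to $1$ near $\infty$. If $\p\alpha=\bp\p u$ with $u\in A^{0,0}(X,L^*)$, then $f+u$ is constant. This is impossible, since $u(0)=u(\infty)=0$.
\end{remark}

\section{Applications}\label{s:appl}
Write $K^{p,q}=A^{0,q}(X,\Omega_X^p(\log D)\otimes L^*)$. This is a double complex with differentials $D'$ and $\bp$. Theorem \ref{B} says that
\begin{equation}\label{S}
\ker\bp\cap(\operatorname{im}\bp+\operatorname{im}D')=\operatorname{im}\bp .
\end{equation}

\subsection{Degeneracy of the spectral sequence}
\begin{proof}[Proof of Theorem \ref{C}]
The spectral sequence is that of the double complex $K^{\bullet,\bullet}$. It degenerates at $E_1$ if every $\bp$-closed $\alpha_0\in K^{p,q}$ extends to a $\nabla$-closed sum $\sum_{k\geq0}\alpha_k$ with $\alpha_k\in K^{p+k,q-k}$. Put $\alpha_{-1}=0$ and suppose that $\bp\alpha_k=-D'\alpha_{k-1}$. Then $\bp D'\alpha_k=-D'\bp\alpha_k=0$, and \eqref{S} gives $\alpha_{k+1}$ with $\bp\alpha_{k+1}=-D'\alpha_k$.
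\end{proof}

\subsection{Unobstructed deformations}
Let $\fg^q=A^{0,q}(X,T_X(-\log D))$, and let $R$ be a local Artin $\mathbb C$-algebra with maximal ideal $\fm_R$. We use two standard facts, as does \cite{Zha24}. First, the pair $(X,D)$ has a semi-universal family of locally trivial deformations \cite{Kaw78}. Second, isomorphism classes of such deformations over $R$ correspond, functorially in $R$, to gauge classes of solutions of
\begin{equation}\label{MC}
\bp\varphi=\tfrac12[\varphi,\varphi],\qquad\varphi\in\fg^1\otimes\fm_R ;
\end{equation}
see \cite[\S4.3.3]{KKP08} and \cite{Iac15}.

It therefore suffices to lift solutions of \eqref{MC} along every small extension $R'\to R$, that is, every surjection whose kernel $J$ satisfies $\fm_{R'}J=0$. The completed local ring of the Kuranishi space is then a power series ring. So the local ring is regular and the space is smooth.

The argument below is the Tian--Todorov method with an auxiliary volume form, as in \cite{LRW19} and the appendix of \cite{Zha24} by Rao and Zhang. We run it over Artin rings, so that no estimates are needed.

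\begin{proof}[Proof of Theorem \ref{A}]
Take $L=K_X(D)$, which has weights $q_i=1-a_i\in[0,1]$. The bundle $\Omega^n_X(\log D)\otimes L^*$ is trivial; let $\omega_0$ be a holomorphic generator. Contraction $\psi\mapsto i_\psi\omega_0$ is an isomorphism $\fg^q\to K^{n-1,q}$.

For $\varphi\in\fg^1\otimes\fm_R$ we have the Cartan identities
\[
[\bp,i_\varphi]=i_{\bp\varphi},\qquad[[D',i_\varphi],i_\varphi]=-i_{[\varphi,\varphi]} .
\]
For scalar forms these are identities between derivations, and they are checked on functions, on $dz_j$ and on $d\bar z_j$. The connection form in \eqref{conn} adds to $[D',i_\varphi]$ only multiplication by a $(0,1)$-form, which commutes with $i_\varphi$. Since $i_\varphi$ also commutes with all contractions, we obtain the formula of \cite{LRY15}:
\[
e^{-i_\varphi}\,\nabla\, e^{i_\varphi}=\nabla+[D',i_\varphi]+i_{\bp\varphi-\frac12[\varphi,\varphi]} .
\]
For $\omega\in\omega_0+K^{n,0}\otimes\fm_R$ we have $D'\omega=0$, so this reads
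\begin{equation}\label{PQ}
\nabla(e^{i_\varphi}\omega)=e^{i_\varphi}(P+Q),\qquad
P=\bp\omega+D'i_\varphi\omega,\qquad Q=i_{\bp\varphi-\frac12[\varphi,\varphi]}\,\omega .
\end{equation}
Here $P$ has type $(n,1)$ and $Q$ has type $(n-1,2)$. Call the pair $(\varphi,\omega)$ \emph{closed} if $P=Q=0$. As $\omega$ is a unit times $\omega_0$, the condition $Q=0$ is equivalent to \eqref{MC}.

Take a closed pair over $R$, and lift it arbitrarily to a pair $(\varphi,\omega)$ over a small extension $R'$. Now $P$ and $Q$ have coefficients in $J$, so \eqref{PQ} becomes $P+Q=\nabla(e^{i_\varphi}\omega)$. Hence $P$ and $Q$ lie in $\operatorname{im}\bp+\operatorname{im}D'$. Moreover, $\nabla^2=0$ gives
\[
\bp Q=0,\qquad\bp P+D'Q=0 .
\]
These statements hold for every lift. We make two corrections, applying \eqref{S} to each coordinate in a basis of $J$.
\begin{enumerate}
\item We have $Q=\bp(i_\psi\omega_0)=i_{\bp\psi}\omega_0$ for some $\psi\in\fg^1\otimes J$. Replacing $\varphi$ by $\varphi-\psi$ makes $Q=0$.
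\item Once $Q=0$, we have $\bp P=0$. So $P=\bp\omega'$ for some $\omega'\in K^{n,0}\otimes J$. Replacing $\omega$ by $\omega-\omega'$ makes $P=0$ and keeps $Q=0$.
\end{enumerate}
Thus closed pairs lift along small extensions. If the chosen lift $\varphi$ already solves \eqref{MC}, the first correction is unnecessary and $\varphi$ is left unchanged. By induction on the length of $R$, starting from $(0,\omega_0)$ over $\mathbb C$, every solution of \eqref{MC} is therefore part of a closed pair. Hence every solution lifts, which proves Theorem \ref{A}.
\end{proof}

\end{document}
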